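# A short proof of Sobolev regularity for maximal functions of block decreasing functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldaz and Pérez Lázaro proved that the uncentered maximal operator of an unconditional norm maps block decreasing functions of special bounded variation to functions with an integrable weak gradient. For cubes they showed that "special" can be omitted. We give a short, self-contained proof that omits it for every unconditional norm. The proof uses no fine properties of functions of bounded variation.

## 1. Introduction

Let $d\ge2$, and let $K$ be the closed unit ball of a norm $\mu$ on $\mathbb R^d$. A *ball* of radius $r>0$ is a set $c+rK$. Fix $R\in(0,\infty]$. For a locally integrable $f:\mathbb R^d\to[0,\infty]$ put
$$
Mf(x)=\sup\Big\{\frac1{|B|}\int_B f:\ B\ni x\text{ is a ball of radius at most }R\Big\}.
$$
The norm is *unconditional* if $\mu(x)=\mu(|x_1|,\dots,|x_d|)$. The function $f$ is *block decreasing* if $f(x)\ge f(y)$ whenever $|x_i|\le|y_i|$ for all $i$. We write $V(f)$ for the total variation of the distributional gradient $Df$, and $|x|$ for the Euclidean norm.

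**Theorem 1.** *Let $\mu$ be unconditional. Let $f:\mathbb R^d\to[0,\infty]$ be locally integrable and block decreasing, with $V(f)<\infty$. Then $Mf\in W^{1,1}_{\rm loc}(\mathbb R^d)$ and*
$$
\int_{\mathbb R^d}|\nabla Mf|\le C\,V(f),
$$
*where $C$ depends only on $d$ and $\mu$, and not on $R$.*

### Previous results

Hajłasz and Onninen [5] asked whether the maximal operator satisfies an $L^1$ gradient bound. In the setting of Theorem 1, Aldaz and Pérez Lázaro [2] proved:

* the bound $V(Mf)\le C\,V(f)$ (their Theorem 7);
* the conclusion of Theorem 1 when $Df$ has no Cantor part (their Theorem 11);
* the conclusion of Theorem 1 when $K$ is a cube (their Theorem 12).

As an intermediate step they proved, for any norm, that $Mf$ is continuous $\mathcal H^{d-1}$-almost everywhere (their Theorem 8).

Without monotonicity, Weigt [10] proved the variation bound for cubes. For Euclidean balls, Lahti [6] used capacities to show that $Mf\in BV_{\rm loc}$ implies $Mf\in W^{1,1}_{\rm loc}$ when $f$ has special bounded variation. For *centered* operators, certain Cantor parts are treated in [4, 7], and endpoint gradient bounds appear in the recent preprints [8, 9]. We use none of these results.

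### What is new

Theorem 1 contains Theorems 7, 11 and 12 of [2], including their local versions. To my knowledge, the removal of the Cantor hypothesis for all unconditional norms is new. The main contribution is the proof, which replaces both long parts of [2].

1. In [2], the integral of $Mf$ over a coordinate hyperplane is estimated by splitting into orderings of the coordinates and ranges of radii. Here it follows from one pointwise inequality with two cases (Lemma 2).
2. In [2], absolute continuity rests on the continuity theorem, the structure of jump sets, the slicing theorem for Cantor parts, a construction that removes jumps, and the Banach–Zarecki theorem. Here these are replaced by one difference-quotient estimate (Lemma 5) and Fubini's theorem. We never decompose $Df$ into absolutely continuous, jump and Cantor parts.

We keep two ideas from [2] and reprove what they require: the reduction to coordinate hyperplanes by monotonicity, and the Lipschitz bound for large balls. Showing that the derivative lives where $Mf>f$ is also the strategy of [4, 7]. Estimates related to Lemma 2 go back to Adams [1].

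Sections 2–4 prove Theorem 1. The continuity theorem is no longer needed, but Section 5 gives a short proof of it, so that all four main theorems of [2] are recovered.

## 2. Preliminaries

Throughout, $f$ is as in Theorem 1 and $u=Mf$. The norm is arbitrary except in Lemma 4 and Section 4. Constants $C$ depend only on $d$ and $\mu$. We write points as $(x',s)\in\mathbb R^{d-1}\times\mathbb R$. Whatever we prove for the last coordinate holds equally for the others.

**Translations.** Finite variation means that $Df=\sigma\nu$, where $\nu$ is a positive measure of mass $V(f)$ and $\sigma$ is a Borel field of unit vectors [3, §3.1]. For $a,b\in\mathbb R^d$ and bounded Borel $\psi\ge0$,
$$
\int\psi(x)\big(f(x+a)-f(x+b)\big)_+dx
\le\int_0^1\!\!\int\psi\big(x-\theta a-(1-\theta)b\big)\big((a-b)\cdot\sigma(x)\big)_+d\nu(x)\,d\theta. \tag{1}
$$
Indeed, without the positive parts this is an identity for $\psi\in C_c^1$, by the fundamental theorem of calculus and the definition of $Df$. The identity therefore holds for bounded Borel $\psi$ of compact support. Apply it to $\psi\chi_{\{f(\cdot+a)>f(\cdot+b)\}}$, and remove the support restriction by monotone convergence.

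Taking $\psi=1$, and adding the inequality with $a$ and $b$ exchanged, gives
$$
\|f(\cdot+a)-f(\cdot+b)\|_1\le|a-b|\,V(f). \tag{2}
$$
In particular, $A_r(x)=|rK|^{-1}\int_{rK}f(x+y)\,dy$ is Lipschitz with constant $V(f)/|rK|$. Since
$$
u(x)=\sup_{0<r\le R}\ \sup_{z\in rK}A_r(x+z), \tag{3}
$$
the function $u$ is lower semicontinuous.

**We may assume that $f$ is upper semicontinuous.** Put $\mathbf 1=(1,\dots,1)$. If $g$ is block decreasing and $x\in(0,\infty)^d$, then $g(x+r\mathbf 1)\le g\le g(x-r\mathbf 1)$ on $x+[-r,r]^d$ for small $r$. So $g$ is continuous at $x$ whenever the monotone function $r\mapsto g(x+r\mathbf 1)$ is continuous at $0$. Within the orthant, this fails at only countably many points of each line parallel to $\mathbf 1$. Hence *block decreasing functions are continuous almost everywhere*.

We may therefore replace $f$ by its upper semicontinuous envelope
$$
\lim_{r\downarrow0}f\big((|x_1|-r)_+,\dots,(|x_d|-r)_+\big),
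$$
which is again block decreasing.

**We may assume that $f$ has integrable traces.** The function $L(x')=\lim_{s\to\infty}f(x',s)$ is locally integrable. For each $a'\in\mathbb R^{d-1}$, (2) shows that $s\mapsto f(x'+a',s)-f(x',s)$ is integrable for almost every $x'$. Thus $L(\cdot+a')=L$ almost everywhere, so $L$ is almost everywhere constant. By monotonicity the constant is $\operatorname{ess\,inf}f=\inf f$, so it is the same for all coordinate directions. Subtracting it from $f$ and $u$, we may assume that it is $0$.

Now (2) gives, for $h>0$,
$$
\int_{\mathbb R^{d-1}}\!\int_0^h f(x',s)\,ds\,dx'
=\int_{\mathbb R^{d-1}}\!\int_0^\infty\big(f(x',s)-f(x',s+h)\big)\,ds\,dx'\le hV(f).
$$
Divide by $h$ and let $h\downarrow0$. The trace $T(x')=\lim_{s\downarrow0}f(x',s)$ satisfies
$$
\int_{\mathbb R^{d-1}}T\le V(f). \tag{4}
$$

## 3. Four lemmas

**Lemma 2.** $\displaystyle\int_{\mathbb R^{d-1}}u(x',0)\,dx'\le C\,V(f)$.

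*Proof.* Let $m(y)$ be the second smallest of $|y_1|,\dots,|y_d|$. This function is $1$-Lipschitz. The region where the last coordinate is smallest in modulus is $\{(y',s):|s|\le m(y',0)\}$. On it $m(y',s)=m(y',0)$, and $f(y',s)\le T(y')$ for $s\ne0$. So the integral of $f/m$ over this region is at most $2\int T$. Summing over the $d$ coordinates and using (4),
$$
\int_{\mathbb R^d}\frac{f}{m}\le 2d\,V(f). \tag{5}
$$

Let $x=(x',0)$, and let $B\ni x$ be a ball of Euclidean diameter $\rho$.

* If $\rho\le m(x)/2$, every $y\in B$ has $|y_j|\ge|x_j|/2$ for all $j<d$. Hence $f\le T(x'/2)$ almost everywhere on $B$.
* If $\rho>m(x)/2$, every $y\in B$ has $m(y)+|x-y|\le m(x)+2\rho<4\rho$.

Since $|B|$ is a constant multiple of $\rho^d$, it follows that
$$
u(x',0)\le T(x'/2)+C\int_{\mathbb R^d}\frac{f(y)}{\big(m(y)+|x'-y'|\big)^d}\,dy .
$$
By scaling, $\int_{\mathbb R^{d-1}}(m(y)+|x'-y'|)^{-d}dx'=C/m(y)$. Integrate in $x'$ and use (4) and (5). ∎

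**Lemma 3.** *If $t\in\mathbb R$ and $f\le t$ almost everywhere near $x$, then $\max(u,t)$ is Lipschitz near $x$. In particular, this holds if $f(x)<t$.*

*Proof.* Let $u_\delta$ be the supremum (3) restricted to $r\ge\delta$. It is a supremum of uniformly Lipschitz functions, and it is finite somewhere by Lemma 2. Hence it is Lipschitz. Small balls near $x$ have average at most $t$, so $\max(u,t)=\max(u_\delta,t)$ near $x$ when $\delta$ is small. The last assertion follows from the upper semicontinuity of $f$. ∎

**Lemma 4.** *If $\mu$ is unconditional, then $u$ is block decreasing.*

*Proof.* If $g:\mathbb R\to[0,\infty]$ is even and nonincreasing on $[0,\infty)$, then so are
$$
s\mapsto\int_{-a}^a g(s+t)\,dt\qquad\text{and}\qquad s\mapsto\sup_{|t|\le a}g(s+t)=g\big((|s|-a)_+\big).
$$
The sections of $rK$ in each coordinate direction are symmetric intervals. Therefore averaging over $rK$ and taking suprema over $rK$ both preserve block decreasing functions. Now use (3). ∎

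The next lemma is the key step. Its idea is that a ball through $x$, placed on the side where $f$ increases and much larger than $h$, lies almost entirely uphill from $x+hv$.

**Lemma 5.** *For every $v\in\mathbb R^d$, the functions*
$$
g_h(x)=\frac{\big(f(x+hv)-u(x)\big)_+}{h}
$$
*tend to $0$ in $L^1_{\rm loc}(\mathbb R^d)$ as $h\downarrow0$.*

*Proof.* Let $B$ be a ball of any radius containing $0$. For small $h$, the ball $x+hB$ is admissible in the definition of $u(x)$. Hence
$$
g_h(x)\le\frac1{|B|}\int_B\frac{\big(f(x+hv)-f(x+hy)\big)_+}{h}\,dy. \tag{6}
$$
By (2), the $g_h$ are bounded in $L^1$ for small $h$. By weak* compactness, it suffices to show that every weak* limit $\lambda$ of measures $g_{h_n}dx$, with $h_n\downarrow0$, is zero.

Integrate (6) against a nonnegative $\psi\in C_c(\mathbb R^d)$, apply (1) with $a=hv$ and $b=hy$, and let $h=h_n\to0$. Since $\psi$ is uniformly continuous, we obtain the inequality of measures
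$$
\lambda\le\Phi_B(\sigma)\,\nu,\qquad\text{where}\quad \Phi_B(\xi)=\frac1{|B|}\int_B\big((v-y)\cdot\xi\big)_+dy. \tag{7}
$$
This holds for every ball $B\ni0$, with the same $\lambda$.

Given a unit vector $\xi$, choose $z\in K$ minimizing $z\cdot\xi$. The ball $B=K-z$ contains $0$, and $y\cdot\xi>0$ for almost every $y\in B$. By dominated convergence,
$$
\Phi_{NB}(\xi)=\frac1{|B|}\int_B(v\cdot\xi-N\,y\cdot\xi)_+\,dy\longrightarrow0\qquad(N\to\infty).
$$
So for each $\varepsilon>0$ the open sets $\{\Phi_B<\varepsilon\}$, over all balls $B\ni0$, cover the unit sphere. Take a finite subcover. By (7), $\mathbb R^d$ splits into finitely many Borel sets on each of which $\lambda\le\varepsilon\nu$. Thus $\lambda(\mathbb R^d)\le\varepsilon V(f)$ for every $\varepsilon>0$, and $\lambda=0$. ∎

## 4. Proof of Theorem 1

By Lemma 4, $0\le u(x',s)\le u(x',0)$. By Lemma 2, therefore, $u\in L^1_{\rm loc}$ and $u(x',0)<\infty$ for almost every $x'$. We consider only such $x'$.

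The function $\phi(s)=u(x',s)$ is bounded, even, lower semicontinuous, and nonincreasing on $[0,\infty)$. In particular it is continuous at $0$ and right-continuous on $[0,\infty)$. For each level $t$ with $\phi(\infty)<t<\phi(0)$, define the crossing point
$$
\beta=\beta(x',t)=\big|\{s>0:u(x',s)>t\}\big|\in(0,\infty).
$$
This is a Borel function of $(x',t)$, and for $s>0$ we have $s<\beta$ exactly when $t<\phi(s)$. Consequently *the measure $-d\phi$ on $(0,\infty)$ is the image of Lebesgue measure on the levels under $t\mapsto\beta$*: both measures give $(s,\infty)$ the mass $\phi(s)-\phi(\infty)$.

We claim that
$$
f\big(x',\beta(x',t)\big)<t\qquad\text{for almost every pair }(x',t). \tag{8}
$$
Let $Z_n$ be the Borel set of pairs with $|x'|\le n$, $\ 1/n\le\beta\le n$ and $f(x',\beta)\ge t$. If $(x',t)\in Z_n$, $\ 0<h<1/n$ and $\beta<s<\beta+h$, then
$$
u(x',s)\le t\le f(x',\beta)\le f(x',s-h).
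$$
Measure the set of these triples $(x',s,t)$ in two ways, integrating first in $s$ or first in $t$. This gives
$$
h\,|Z_n|\le\int_{|x'|\le n}\int_0^{n+1}\big(f(x',s-h)-u(x',s)\big)_+\,ds\,dx'.
$$
The right side is $o(h)$ by Lemma 5 with $v=(0,\dots,0,-1)$. Hence $|Z_n|=0$ for every $n$, which proves (8).

Whenever $f(x',\beta)<t$, the function $\phi$ is Lipschitz near $\beta$. To see this, choose $\tau$ with $f(x',\beta)<\tau<t$. By Lemma 3, $\max(\phi,\tau)$ is Lipschitz near $\beta$. It exceeds $t$ just to the left of $\beta$. By continuity it exceeds $\tau$ on a neighborhood of $\beta$, and there it equals $\phi$.

Thus, for almost every $x'$, the measure $-d\phi$ on $(0,\infty)$ is concentrated on the open set where $\phi$ is locally Lipschitz. It is therefore absolutely continuous. Since $\phi$ is even and continuous at $0$, it is absolutely continuous on $\mathbb R$, with $\int_{\mathbb R}|\phi'|\le2u(x',0)$. By Lemma 2,
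$$
\int_{\mathbb R^d}|\partial_du|\le2\int_{\mathbb R^{d-1}}u(x',0)\,dx'\le C\,V(f).
$$
Integration by parts on almost every line shows that $\partial_du$ is the weak derivative. The same argument applies to the other coordinates. ∎

## 5. Complement: continuity

**Proposition 6** ([2, Theorem 8]). *For $f$ as in Theorem 1 and any norm $\mu$, the function $Mf$ is continuous at $\mathcal H^{d-1}$-almost every point.*

*Proof.* Let $F(x)$ be the infimum of all $t$ such that $f\le t$ almost everywhere near $x$. By Lemma 3 and lower semicontinuity, $u$ is continuous at $x$ if $F(x)<\infty$ and $F(x)\le u(x)$. We verify these conditions $\mathcal H^{d-1}$-almost everywhere on $P=(0,\infty)^d$ and on $\{x_d=0\}$. The other orthants and coordinate hyperplanes are treated identically.

On $P$ we have $F\le f<\infty$, by upper semicontinuity, monotonicity and local integrability. So it suffices to show, for each rational $q>0$, that $u\ge q$ at $\mathcal H^{d-1}$-almost every point of $E=P\cap\{f>q\}$. This is clear at interior points of $E$.

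If $x\in P\cap\partial E$, monotonicity gives $P\cap(x-P)\subset E$ and $(x+P)\cap E=\emptyset$. By this cone condition, $P\cap\partial E$ is locally a Lipschitz graph over $\mathbf 1^\perp$, with $E$ on one side. By Rademacher's theorem it has a tangent plane at $\mathcal H^{d-1}$-almost every point $x$. At such a point, choose a ball $B\ni0$ with $x+B$ on the inner side of the tangent plane. Then $|E\cap(x+hB)|/|hB|\to1$ as $h\downarrow0$, so $u(x)\ge q$.

Finally, for almost every $x'$, the value $T(x')$ is finite and the block decreasing functions $T$ and $f(\cdot,1/n)$, $n\ge1$, are all continuous at $x'$. Since
$$
f(y',1/n)\le f(y',s)\le T(y')\qquad(0<|s|\le1/n),
$$
we get $f(y',s)\to T(x')$ as $(y',s)\to(x',0)$ with $s\ne0$. Hence $F(x',0)=T(x')\le u(x',0)$. ∎
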